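# Cotriple resolutions of dg algebras: arbitrary operads, and a sharp criterion for cochain algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresse proved that the geometric realization of the cotriple resolution is a cofibrant resolution for dg $E_\infty$-algebras, and for commutative dg algebras in characteristic zero. For non-negatively graded cochain algebras he needed $H^0(A)=k$. We prove convergence for every dg operad over every commutative ring, in every model structure whose weak equivalences are the quasi-isomorphisms. We then remove the hypothesis on $H^0$. For an operad of vector spaces in characteristic zero, the resolution converges for all cochain algebras if and only if the enveloping algebra functor preserves quasi-isomorphisms. This holds for commutative, associative and Lie algebras, and fails for Poisson and Leibniz algebras. Cochain convergence also holds for all cofibrant dg operads over any field.

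## 1. Introduction

Complexes are cohomologically graded, and unbounded unless stated otherwise. Let $P$ be a dg operad over a commutative ring $k$. Write $\mathcal A$ for the category of dg $P$-algebras and $\mathbb PV$ for the free algebra on a complex $V$. The *cotriple resolution* of $A\in\mathcal A$ is the simplicial algebra $\operatorname{Res}_n(A)=\mathbb P^{n+1}A$, augmented over $A$.

In a model category, the *geometric realization* of a Reedy cofibrant simplicial object is $|X|=\int^n X_n\otimes\Delta^n$, formed with a cosimplicial frame. It computes $\operatorname{hocolim}X$ [Hir, §19.8]. The question is whether $|\operatorname{Res}(A)|\to A$ is a quasi-isomorphism. We write $\mathcal M_\infty$ for the $\infty$-category obtained from $\mathcal M$ by inverting weak equivalences.

### Known results

* Fresse [F1] proved convergence for algebras over the Barratt–Eccles operad that are cofibrant as complexes, and for commutative algebras in characteristic zero. He outlined an extension to $\Sigma$-cofibrant operads. For commutative cochain algebras he assumed $H^0(A)=k$.
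* Harper [Ha] treated all operads over a field of characteristic zero.
* Convergence follows whenever the forgetful functor preserves homotopy colimits of simplicial objects. Hinich [Hi, §4.3] proved this for admissible $\Sigma$-cofibrant operads. Here *admissible* means that $\mathcal A$ has a model structure with quasi-isomorphisms as weak equivalences and surjections as fibrations.
* The most general result of this kind that I know is due to Pavlov and Scholbach [PS, §7]. It assumes admissibility and *symmetric flatness*. The latter requires a cofibrant replacement of $P$ to induce quasi-isomorphisms on free algebras generated by cofibrant complexes.
* Mathew and Mondal [MM] identified cosimplicial commutative rings with coconnective derived rings. In characteristic zero this is essentially the commutative instance of Theorem B(iii) below. I do not claim that instance as new.

### New results

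Let $NX$ be the normalized direct-sum total complex of a simplicial algebra $X$. It is a $P$-algebra through the shuffle map.

**Theorem A.** *Let $k$ be any commutative ring and $P$ any dg operad, possibly coloured.*

1. *After inverting (levelwise) quasi-isomorphisms, $N:s\mathcal A\to\mathcal A$ is left adjoint to the constant diagram functor.*

*Now give $\mathcal A$ any model structure whose weak equivalences are the quasi-isomorphisms.*

2. *There is a natural equivalence of $P$-algebras $\operatorname{hocolim}X\simeq NX$. For every $A$, the augmentation induces an equivalence $\operatorname{hocolim}\operatorname{Res}(A)\simeq A$.*
3. *Suppose that $\mathbb P$ preserves cofibrant objects and that the complexes $\mathbb P^nA$, $n\ge0$, are cofibrant. Then $\operatorname{Res}(A)$ is Reedy cofibrant and $|\operatorname{Res}(A)|\to A$ is a cofibrant resolution.*
4. *The forgetful functor from $\mathcal A_\infty$ to complexes preserves sifted colimits. It is monadic if the strict forgetful functor is right Quillen.*

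The condition on $\mathbb P^nA$ is automatic over a field. It also holds if $P$ is $\Sigma$-cofibrant and $A$ is cofibrant as a complex. Theorem A requires neither flatness nor a transferred model structure. Section 2 gives examples outside the earlier theorems, including strictly commutative algebras in positive characteristic.

From now on in this introduction, $k$ is a field and operads have one colour. Let $\mathcal A^+\subset\mathcal A$ be the category of *cochain algebras*, those with $A^{<0}=0$. Both categories are given the model structure with quasi-isomorphisms and surjections. Call an algebra *coconnective* if $H^{<0}(A)=0$. Let $U(A)$ be the enveloping algebra, whose left modules are the operadic $A$-modules.

**Theorem B.** *Let $P$ be an operad of vector spaces over a field $k$. Assume that $\operatorname{char}k=0$ or that $P$ is nonsymmetric. The following are equivalent.*

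* **(i)** *For every $A\in\mathcal A^+$, the realization of the cotriple resolution, formed in $\mathcal A^+$, is a cofibrant resolution of $A$.*
* **(ii)** *The functor $\mathcal A^+_\infty\to\mathcal A_\infty$ is fully faithful.*
* **(iii)** *This functor is an equivalence onto the coconnective algebras.*
* **(iv)** *The forgetful functor $\mathcal A^+_\infty\to D^{\ge0}(k)$ is monadic.*
* **(v)** *The functor $U$ on $\mathcal A$ preserves quasi-isomorphisms.*
* **(vi)** *The model category $\mathcal A$ is left proper.*

*If $\operatorname{char}k=0$, $P(0)=0$ and $P(1)=k$, these conditions hold if and only if $\partial P=\{P(n+1)\}_{n\ge0}$ is a free right $P$-module. When it is not free, (i) fails for an algebra $W\oplus k[-2]$ with zero differential and zero products, where $W$ is finite-dimensional and lies in degree $0$.*

Freeness of $\partial P$ is Khoroshkin's *PBW property* [K, Theorem 2.4]. He shows that it holds for the commutative, associative, Lie, pre-Lie and Zinbiel operads, and fails for the Poisson, Leibniz and permutative operads. Theorem B decides convergence in all these cases.

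Condition (v) also holds for unital commutative algebras in characteristic zero, where $U(A)=A$. It holds for unital associative algebras over any field, where $U(A)=A\otimes A^{op}$.

**Theorem C.** *Statements* (i)–(iv) *hold for every cofibrant dg operad over any field. In particular, they hold for cofibrant $E_\infty$-operads in every characteristic.*

No condition on $H^0(A)$ occurs in Theorems B and C. Together they show that cochain convergence is not invariant under quasi-isomorphisms of operads. The Barratt–Eccles operad itself is covered by Theorem A; I make no claim about its cochain version.

## 2. Proof of Theorem A

Write $c$ for the constant diagram functor. We use three classical facts.

* **(N1)** $N$ takes levelwise quasi-isomorphisms to quasi-isomorphisms. Indeed, the filtration by simplicial degree is exhaustive and bounded below, and its quotients are shifts of natural retracts of the $X_n$.
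* **(N2)** An augmentation $X\to cV$ with an extra degeneracy induces a chain homotopy equivalence $NX\to V$.
* **(N3)** The shuffle map makes $N$ lax symmetric monoidal. Hence $N$ lifts to a functor $s\mathcal A\to\mathcal A$ with $Nc=\mathrm{id}$; see [CT, Lemma 2.2].

The décalage argument below is modelled on the adjunction theorem for simplicial descent categories of Rodríguez González [RG]. Her axioms require coproducts to preserve weak equivalences, which can fail in $\mathcal A$. The argument here uses no coproducts.

**Proof of (1).** For $X\in s\mathcal A$, form the bisimplicial algebra
$$D_{p,q}=X([p]\star[q])=X_{p+q+1}.$$
Put $(EX)_p=N(D_{p,\bullet})$. The inclusions of $[p]$ and $[q]$ into their join give natural maps of simplicial algebras
$$X\xleftarrow{\ \alpha\ }EX\xrightarrow{\ \beta\ }cNX.$$

For fixed $p$, the augmentation $D_{p,\bullet}\to X_p$ has an extra degeneracy. Thus $\alpha$ is a levelwise quasi-isomorphism.

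For fixed $q$, the augmentation $D_{\bullet,q}\to X_q$ also has an extra degeneracy. On underlying complexes the two normalizations commute. By (N1) and (N2), $N\beta$ is therefore a quasi-isomorphism.

The functors $N,c,E$ preserve weak equivalences, so they descend to the localizations. There we obtain $\eta=\beta\alpha^{-1}:\mathrm{id}\to cN$. We have shown that $N\eta$ is invertible. So is $\eta c$, since $\alpha$ and $\beta$ are identities on constant objects. Consider
$$\Phi:\operatorname{Map}(NX,B)\to\operatorname{Map}(X,cB),\qquad g\mapsto c(g)\circ\eta_X,$$
and the map $\Psi(f)=Nf$ in the other direction. By naturality,
$$\Psi\Phi(g)\simeq g\circ N\eta_X,\qquad \Phi\Psi(f)\simeq\eta_{cB}\circ f.$$
Both composites are equivalences, so $\Phi$ is an equivalence. The argument applies both to homotopy categories and to $\infty$-categorical localizations. ∎

**Proof of (2).** The homotopy colimit is also left adjoint to $c$, so it agrees with $N$. In particular, an augmentation $X\to cA$ induces an equivalence $\operatorname{hocolim}X\to A$ exactly when $NX\to A$ is a quasi-isomorphism. For $\operatorname{Res}(A)$, the unit of the monad gives an extra degeneracy on underlying complexes, and (N2) applies. ∎

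**Proof of (3).** Write $\operatorname{Res}_n(A)=\mathbb PC_n$ with $C_n=\mathbb P^nA$. All degeneracies, and all faces except $d_0$, are induced by maps between the $C_n$ satisfying the simplicial identities. Put $C_n^{(j)}=\bigcap_{i>j}\ker d_i$ for $0\le j\le n$. These identities give
$$C_n^{(j)}=C_n^{(j-1)}\oplus s_{j-1}C_{n-1}^{(j-1)}\qquad(1\le j\le n).$$
Iterating gives the Dold–Kan decomposition $C_n=\bigoplus_{[n]\twoheadrightarrow[m]}C_m^{(0)}$.

Latching objects are colimits along degeneracies, and $\mathbb P$ is a left adjoint. The $n$th latching map is therefore
$$\operatorname{Lat}_n\longrightarrow\operatorname{Lat}_n\sqcup\,\mathbb PC_n^{(0)}.$$
It is a cofibration because $C_n^{(0)}$ is a retract of $C_n$. Hence $\operatorname{Res}(A)$ is Reedy cofibrant and its realization is cofibrant. Now apply (2). ∎

**Proof of (4).** Diagrams in $\mathcal A_\infty$ indexed by an ordinary small category can be represented by strict diagrams [Ci, Theorem 7.9.8]. The colimit cone $\eta_X$ commutes with forgetting the algebra structure, so the forgetful functor preserves simplicial colimits.

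Strict filtered colimits are computed in complexes and preserve quasi-isomorphisms. They are therefore homotopy colimits in both categories. By [HTT, 5.5.8.17], all sifted colimits are preserved. The forgetful functor is conservative, so the last assertion follows from the Barr–Beck–Lurie theorem [HA, 4.7.3.5]. ∎

**Example 2.1 (commutative algebras in any characteristic).** Over any field, unital commutative dg algebras have Stanley's model structure [St]. Its weak equivalences are the quasi-isomorphisms, and its cofibrations are generated by the usual free cell attachments.

For completeness, existence follows from Smith's theorem [Be, Theorem 1.7]. The one non-formal condition is that acyclic cofibrations be stable under pushout. If $A\to B$ is a cofibration, then $B/A$ is a retract of a semi-free $A$-module. If it is also a quasi-isomorphism, it is therefore a homotopy equivalence of $A$-modules. It remains one after applying $C\otimes_A-$.

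Theorem A(3) shows that $|\operatorname{Res}(A)|\to A$ is a cofibrant resolution over every field. In positive characteristic this operad is neither admissible nor symmetric flat.

**Example 2.2 (an admissible operad that is not flat).** Let $k$ be a field of characteristic $2$. Let $\Theta$ be the acyclic complex with $k[\Sigma_2]$ in every degree and differential $1+(12)$. Put $P(1)=k$, $P(2)=\Theta$, and $P(n)=0$ otherwise. For a disk complex $D$,
$$A\sqcup\mathbb PD=A\oplus(U(A)\otimes D)\oplus(\Theta\otimes_{\Sigma_2}D^{\otimes2}).$$
The middle term is contractible. The last is acyclic, because $\Theta$ is degreewise free and $D^{\otimes2}$ is bounded and acyclic. So $P$ is admissible, and all of Theorem A applies.

The initial operad is a cofibrant replacement of $P$, but $\mathbb Pk$ has cohomology in every degree. Thus symmetric flatness fails.

## 3. Cochain algebras: formal reductions

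From now on $k$ is a field. In this section $P$ is a dg operad for which $\mathcal A$ and $\mathcal A^+$ have the model structures specified in the introduction.

The inclusion $\mathcal A^+\subset\mathcal A$ is right Quillen. Its left adjoint is the quotient by a dg ideal,
$$LA=A/(A^{<0},\,dA^{-1}).$$
The free cochain algebra functor is $L\mathbb P$. Its cotriple resolution is Reedy cofibrant in $\mathcal A^+$, by the proof of Theorem A(3). Consider the following property.

> **(R)** For every cofibrant coconnective $Q\in\mathcal A$, the map $Q\to LQ$ is a quasi-isomorphism.

**Lemma 3.1.** *We have* (R) ⇒ (iii) ⇒ (iv) ⇒ (i), *and* (iii) ⇒ (ii). *If $P$ is concentrated in degree $0$, then* (i) ⇔ (ii).

*Proof.* Property (R) says that the derived unit is invertible on coconnective algebras. If $Q\to A$ is a cofibrant resolution in $\mathcal A$ of a cochain algebra, the derived counit is $LQ\to A$. By (R) and two-out-of-three it is a quasi-isomorphism. This gives (iii), which trivially gives (ii).

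Assume (iii), and take a simplicial object of $\mathcal A^+_\infty$ that splits in $D^{\ge0}(k)$. By Theorem A(4), its colimit in $\mathcal A_\infty$ has the split colimit as underlying complex. That colimit is thus coconnective, so it is also the colimit in $\mathcal A^+_\infty$. The Barr–Beck–Lurie theorem gives (iv).

A monadic functor reflects the colimits of augmented simplicial objects that it sends to split ones. So (iv) gives (i).

If $P$ is in degree $0$, the cotriple resolutions in $\mathcal A$ and $\mathcal A^+$ coincide. Let $Q$ be the realization in $\mathcal A$. By Theorem A it is a cofibrant resolution of $A$. Since $L$ is left Quillen, the realization in $\mathcal A^+$ is $LQ$. Thus convergence for $A$ is equivalent to invertibility of the derived counit at $A$. ∎

The step (iv) ⇒ (i) applies to any resolution with an extra degeneracy on underlying complexes. This includes the reduced cotriple resolution of unital algebras used in [F1, §§3–4].

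## 4. Enveloping functors

In Sections 4 and 5, $P$ satisfies the hypotheses of Theorem B. An *ordinary* algebra or module is one concentrated in degree $0$.

### Basic formulas

Let $\partial^rP(n)=P(r+n)$, a right $P$-module with an action of $\Sigma_r$. Put
$$U_r(A)=\partial^rP\circ_PA=\operatorname{coeq}\bigl(\partial^rP\circ\mathbb PA\rightrightarrows\partial^rP\circ A\bigr).$$
These are the components of the enveloping operad [F2, §4.1]. We have $U_0(A)=A$, $U_1=U$, and
$$A\sqcup\mathbb PV=\bigoplus_{r\ge0}U_r(A)\otimes_{\Sigma_r}V^{\otimes r},\qquad U(A\sqcup\mathbb PV)=\bigoplus_{r\ge0}U_{r+1}(A)\otimes_{\Sigma_r}V^{\otimes r}.\tag{1}$$

The complex $U_r(A)\otimes_{\Sigma_r}V^{\otimes r}$ is a natural retract of $U_r(A)\otimes V^{\otimes r}$. Also, the functors $V\mapsto\partial^rP\circ V$ commute with cohomology. Both facts follow by averaging in characteristic zero, and by ordering the inputs in the nonsymmetric case. In particular, $A\to A\sqcup\mathbb PD$ is a quasi-isomorphism for acyclic $D$. Both model structures therefore exist by transfer.

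A *cell attachment* $A\to A\langle V\rangle$ freely adjoins a graded vector space $V$ whose differential takes values in the cocycles of $A$. Counting factors from $V$ gives an exhaustive increasing filtration with
$$\operatorname{gr}_rA\langle V\rangle=U_r(A)\otimes_{\Sigma_r}V^{\otimes r},\qquad r\ge0.\tag{2}$$

For an ideal $I$, the complex $U_r(A/I)$ is the quotient of $U_r(A)$ by the tensors with a factor in $I$. Consequently:

> **(∗)** If $A$ has a non-negative multiplicative grading, the part of $U_r(A)$ of grading at most $m$ depends only on $A/A_{>m}$.

### A Künneth theorem

Let $B^r(A)$ be the double complex obtained by normalizing the simplicial complex
$$n\longmapsto U_r(\operatorname{Res}_nA)=\partial^rP\circ\mathbb P^nA.$$
Let $T_i^r(A)$ be its homology in the simplicial direction. This depends only on the underlying graded algebra, and $T_0^r=U_r$.

The filtration of the direct-sum total complex by simplicial degree is exhaustive and bounded below. It gives a natural convergent spectral sequence
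$$E^2_i=T_i^r(HA)\ \Longrightarrow\ H(\operatorname{Tot}B^r(A)).\tag{3}$$
In particular, $\operatorname{Tot}B^r$ preserves quasi-isomorphisms.

An ordinary algebra $R$ has a surjective cell resolution $\widetilde R\to R$ with cells in degrees at most $0$. For such a resolution,
$$H^{-i}U_r(\widetilde R)\cong T_i^r(R).\tag{4}$$
Indeed, $\widetilde R$ is free as a graded algebra. Its cotriple resolution thus has an extra degeneracy by maps of graded algebras, and $T^r_{>0}(\widetilde R)=0$. The double complex has finitely many terms in each total degree. Hence $U_r(\widetilde R)\simeq\operatorname{Tot}B^r(\widetilde R)\simeq\operatorname{Tot}B^r(R)$.

**Proposition 4.1.** *Fix $r$. The functor $U_r$ preserves quasi-isomorphisms if and only if $T^r_{>0}(R)=0$ for every ordinary algebra $R$. In that case $U_r$ preserves injections, and there is a natural isomorphism $HU_r(A)\cong U_r(HA)$ for all $A\in\mathcal A$.*

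*Proof.* Necessity follows from (4). Assume the vanishing, and drop the superscript $r$.

An exhaustive multiplicative filtration $0=F_{-1}\subset F_0\subset\cdots$ of an algebra $G$ induces a filtration of $B(G)$, with $\operatorname{gr}B(G)=B(\operatorname{gr}G)$. Therefore:

> **(∗∗)** If $T_{>0}(\operatorname{gr}G)=0$, then $B(G)$, $F_jB(G)$ and $B(G)/F_jB(G)$ have simplicial homology only in degree $0$.

*Step 1: $T_{>0}(G)=0$ for every graded algebra $G$.* Take $F_0=G^0$ and $F_j=G$ for $j\ge1$. Then $\operatorname{gr}G$ is the square-zero extension $R\ltimes V$, where $R=G^0$ and $V=\bigoplus_{j\ne0}G^j$. Grade $B(R\ltimes V)$ by the number $n$ of factors from $V$.

Its $n$th part is a retract of the part of
$$B\bigl(R\ltimes(V_1\oplus\cdots\oplus V_n)\bigr),\qquad V_i=V,$$
that is linear in each $V_i$. In characteristic zero this is polarization. In the nonsymmetric case, label the $n$ factors from left to right.

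In simplicial degree $s$, the multilinear part has the form $W_s\otimes V_1\otimes\cdots\otimes V_n$, where $W_s$ is independent of the $V_i$ and lies in degree $0$. As a complex, it commutes with direct sums and shifts in each module $V_i$. Now $V$ is a direct sum of shifts of ordinary $R$-modules. The multilinear part is thus a direct sum of shifts of summands of complexes $B(R')$ with $R'$ ordinary. It has no positive simplicial homology, and (∗∗) finishes the step.

*Step 2: injections.* Given a subalgebra $G'\subset G$, take $F_0=G'$ and $F_j=G$ for $j\ge1$. Then $F_0B(G)=B(G')$. By Step 1 and (∗∗), $H_1(B(G)/B(G'))=0$. So $U_r(G')\to U_r(G)$ is injective.

*Step 3: $\operatorname{Tot}B(A)\to U_r(A)$ is a quasi-isomorphism.* Since $A$ is unbounded, exactness in the simplicial direction is not enough by itself. Use the multiplicative filtration by subcomplexes
$$F_jA=\tau^{\le j}A=A^{<j}\oplus Z^j(A),\qquad j\ge0.$$
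The double complex $F_jB(A)$ lies in cochain degrees at most $j$, so it has finitely many terms in each total degree. By Step 1 and (∗∗), the map $\operatorname{Tot}F_jB(A)\to H_0(F_jB(A))$ is a quasi-isomorphism. Pass to the colimit over $j$.

Finally, (3) collapses by Step 1. Together with Step 3 this gives $HU_r(A)\cong U_r(HA)$. In particular, $U_r$ preserves quasi-isomorphisms. ∎

**Lemma 4.2.** *Each of* (v) *and* (vi) *is equivalent to the statement that every $U_r$ preserves quasi-isomorphisms.*

*Proof.* Let $f:A\to A'$ be a quasi-isomorphism.

Assume (vi). Push out $f$ along the cofibration $A\to A\sqcup\mathbb Pk$. The result is a quasi-isomorphism, and by (1) it has $U(f)$ as a summand. So (v) holds.

Assume (v), and suppose inductively that $U_j(f)$ is a quasi-isomorphism for $j\le r$. Give $V=k^r$ weight $1$, and give $A$ and $A'$ weight $0$. By (1), the map $A\sqcup\mathbb PV\to A'\sqcup\mathbb PV$ becomes a quasi-isomorphism after dividing by the ideals of weight greater than $r$. Apply $U$ to this quasi-isomorphism, and take the summand linear in each of the $r$ basis vectors of $V$. By (∗) and (1), that summand is $U_{r+1}(f)$. This completes the induction.

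If all $U_r$ preserve quasi-isomorphisms, then (2) shows that pushout along a cell attachment does too. Cofibrations are retracts of transfinite composites of cell attachments, so (vi) follows. ∎

## 5. Proof of Theorem B

By Lemmas 3.1 and 4.2, the equivalences reduce to (v) ⇒ (R) and (ii) ⇒ (v).

### Sufficiency

We map $Q$ to an algebra with cohomology only in degree $0$, and then descend. This idea is inspired by the coconnectively faithfully flat maps of [MM].

**Lemma 5.1.** *Assume* (v). *Let $A$ be coconnective, and let $A\to A'$ be a countable composite of cell attachments with cells in degrees at least $0$.*

* (a) *The algebra $A'$ is coconnective, and $H^0A\to H^0A'$ is injective.*
* (b) *Let $f:A\to C$ be a map with $C$ coconnective, and let $f':A'\to C'$ be its pushout. Suppose that $m\ge0$ and $H^{<m}(\operatorname{cone}f)=0$. Then $H^{<m}(\operatorname{cone}f')=0$, and $H^m(\operatorname{cone}f)\to H^m(\operatorname{cone}f')$ is injective.*

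*Proof.* The conclusions pass to composites and sequential colimits, so we may take $A'=A\langle V\rangle$.

By Proposition 4.1, $HU_r(A)=U_r(HA)$ lies in non-negative degrees. By (2), $H^{<0}(A'/A)=0$, which gives (a).

In (b), the hypothesis says that $Hf$ is bijective in degrees below $m$ and injective in degree $m$. By (∗), $U_r(Hf)$ is bijective in degrees below $m$. The algebra map
$$HA/H^{>m}A\longrightarrow HC/H^{>m}C$$
is injective, and $U_r$ preserves injections. By (∗) again, $U_r(Hf)$ is injective in degree $m$. Proposition 4.1 now gives $H^{<m}(\operatorname{cone}U_r(f))=0$.

By (2), the quotient $\operatorname{cone}f'/\operatorname{cone}f$ has an exhaustive filtration with graded pieces
$$\operatorname{cone}(U_r(f))\otimes_{\Sigma_r}V^{\otimes r},\qquad r\ge1.$$
These have no cohomology below degree $m$. The long exact sequence gives (b). ∎

**Proposition 5.2.** *Condition* (v) *implies* (R).

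*Proof.* Let $Q$ be cofibrant and coconnective, and let $f:Q\to LQ$ be the quotient map. Attach cells of degrees at least $0$ to kill all cocycles of positive degree, and repeat countably often. This gives $Q\to Q'$ with $H^{>0}Q'=0$. By Lemma 5.1(a), also $H^{<0}Q'=0$.

The subalgebra $\tau^{\le0}Q'$ has a cell resolution $S$ with cells in degrees at most $0$. Then $LS=H^0S$, so $S\to LS$ is a quasi-isomorphism. The map $S\to Q'$ is a quasi-isomorphism between cofibrant algebras, so $LS\to LQ'$ is a quasi-isomorphism. It follows that $f':Q'\to LQ'$ is a quasi-isomorphism.

The pushout $LQ\sqcup_QQ'$ is obtained from $LQ$ by attaching cells of non-negative degree. It is therefore a cochain algebra, and it equals $LQ'$ by the universal property. Thus $f'$ is the pushout of $f$.

The injection $H^0Q\to H^0Q'\cong H^0LQ'$ factors through $H^0f$. So $H^0f$ is injective and $H^{<0}(\operatorname{cone}f)=0$. If $\operatorname{cone}f$ had nonzero cohomology, Lemma 5.1(b) would embed its lowest nonzero group into $H(\operatorname{cone}f')=0$. Hence $f$ is a quasi-isomorphism. ∎

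### Necessity

Suppose that (v) fails. By Proposition 4.1 there is an ordinary algebra $R$ and a least $i>0$ with $T_i^1(R)\ne0$. By (4), this group is a right $U(R)$-module.

**Proposition 5.3.** *Let $M$ be an ordinary left $U(R)$-module with $T_i^1(R)\otimes_{U(R)}M\ne0$, for example $M=U(R)$. Then the derived counit is not invertible at the cochain algebra*
$$A=R\ltimes M[-i-1].$$
*Consequently the cotriple resolution of $A$ does not converge in $\mathcal A^+$.*

*Proof.* Give $R$ weight $0$, and give $M$, which lies in cochain degree $i+1$, weight $1$. Start with $\widetilde R$ as in (4). Attach homogeneous cells of positive weight to obtain a cell resolution $Q\to A$.

Put $\widetilde U=U(\widetilde R)$. The weight $1$ part $F$ of $Q$ is a semi-free $\widetilde U$-module resolving $M[-i-1]$.

Since $L\widetilde R=R$, we have $LQ=L(R\sqcup_{\widetilde R}Q)$. The algebra $R\sqcup_{\widetilde R}Q$ is $R$ in weight $0$, and in weight $1$ it is
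$$\overline F=U(R)\otimes_{\widetilde U}F.$$
The ideal defining $L$ is zero in weight $0$. In weight $1$ it is $\overline F^{<0}\oplus d\overline F^{-1}$, because this is already a $U(R)$-submodule. So the weight $1$ part of $H^0(LQ)$ is $H^0(\overline F)$.

Let $K$ be the kernel of the surjection $\widetilde U\to U(R)$. By (4), $H^{>-i}K=0$ and $H^{-i}K=T_i^1(R)$. There is an exact sequence
$$0\to K\otimes_{\widetilde U}F\to F\to\overline F\to0.$$
We have $H^0F=H^1F=0$, since $i+1\ge2$. Therefore
$$H^0(\overline F)\cong H^1(K\otimes_{\widetilde U}F)\cong H^{-i}(K\otimes^{\mathbf L}_{\widetilde U}M)\cong T_i^1(R)\otimes_{U(R)}M\ne0.$$
The last isomorphism is the usual formula for the top cohomology of a derived tensor product over a non-positively graded dg algebra.

The weight $1$ part of $H^0A$ is zero. So $LQ\to A$ is not a quasi-isomorphism. The last assertion follows from the proof of Lemma 3.1. ∎

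This proves (ii) ⇒ (v), and hence the equivalence of (i)–(vi).

### The PBW criterion

Assume $\operatorname{char}k=0$, $P(0)=0$ and $P(1)=k$. If $\partial P=X\circ P$ is free, then $U(A)=X\circ A$, and (v) holds.

For the converse we detect freeness on algebras with zero products, as in [DT] and [K]. Let $I$ be the unit operad and put $X=\partial P\circ_PI$. An equivariant section $X\to\partial P$ gives a map $X\circ P\to\partial P$, which is surjective by induction on arity. Let $J$ be its kernel.

If $\partial P$ is not free, then $J\ne0$. In the lowest arity $n$ with $J(n)\neq0$, we have $(J\circ_PI)(n)=J(n)$.

Let $W=k^n$, with zero products. The bar complex $M\circ\mathbb P^\bullet W$ is an exact functor of the right module $M$. Its zeroth homology is $(M\circ_PI)\circ W$, and its higher homology vanishes for free $M$. The map $X\circ P\to\partial P$ induces an isomorphism on zeroth homology. The long exact sequence therefore gives
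$$T_1^1(W)\cong(J\circ_PI)\circ W\ne0.$$

Give $W$ weight $1$ and choose $\widetilde W$ homogeneous. Then $T_1^1(W)$ is a nonzero, non-negatively graded module over the connected graded algebra $U(W)$. By graded Nakayama, $T_1^1(W)\otimes_{U(W)}k\ne0$. Proposition 5.3, with $i=1$ and $M=k$, gives the counterexample $W\oplus k[-2]$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Let $P$ be a cofibrant dg operad over a field. We use two standard results [F2, §§12.2 and 12.5].

* Dg operads form a semi-model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations. Cofibrant operads are $\Sigma$-cofibrant.
* A quasi-isomorphism $u$ between $\Sigma$-cofibrant operads induces a Quillen equivalence $(u_!,u^*)$ on algebras.

Both model structures exist by the path object argument of [BF, §3.1]. Indeed, let $\mathcal E$ be the unital Barratt–Eccles operad. The projection $P\otimes\mathcal E\to P$ has a section, which makes $A\otimes N^*(\Delta^1)$ a path object for $A$. This path object is a cochain algebra whenever $A$ is.

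By Lemma 3.1 it suffices to prove (R). We need a relative version of the homotopy transfer argument of Berger and Moerdijk [BM, Theorem 3.5].

**Lemma 6.1.** *Let $f:Q\to C$ be a map of $P$-algebras with $Q$ cofibrant. Suppose that $f$ factors into surjections of complexes*
$$Q\xrightarrow{q}Z\xrightarrow{p}C,$$
*with $q$ a quasi-isomorphism. Then $Z$ has a $P$-algebra structure for which $p$ is an algebra map, and there is a quasi-isomorphism of algebras $g:Q\to Z$ with $pg=f$.*

*Proof.* Let $O_0\subset\operatorname{End}_Q$ be the suboperad of operations that descend to $C$. Let $O_1\subset O_0$ consist of those that also descend to $Z$. The algebra structure of $Q$ is a map $P\to O_0$.

The map $O_1\to\operatorname{End}_C$ is surjective. Indeed, if $s$ is a graded linear section of $f$, then $\varphi$ lifts to $s\varphi f^{\otimes n}$.

The inclusion $O_1\to O_0$ is a quasi-isomorphism. To see this, let $J_n=\ker(q^{\otimes n})$, a contractible complex. The map $\varphi\mapsto q\varphi|_{J_n}$ gives an exact sequence
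$$0\to O_1(n)\to O_0(n)\to\operatorname{Hom}(J_n,\ker p)\to0.$$
Surjectivity holds because any linear map $J_n\to\ker p$ extends and lifts to a linear map $Q^{\otimes n}\to\ker f$. The last term is acyclic, as required.

Choose a cofibrant resolution $O'\to O_1$. Factor $P\sqcup O'\to O_0$ as a cofibration $P\sqcup O'\to O''$ followed by an acyclic fibration. Then $u:O'\to O''$ is an acyclic cofibration between cofibrant operads. Lifting against $O_1\to\operatorname{End}_C$, we extend $O'\to O_1$ to a map $O''\to O_1$ over $\operatorname{End}_C$.

Let $O''$ act on $Q$ through $O_0$, and on $Z$ through this lift. The two induced actions on $C$ agree, and $f$ and $p$ are maps of $O''$-algebras. Moreover, $q:u^*Q\to u^*Z$ is a map of $O'$-algebras.

Take a cofibrant resolution $Y\to u^*Q$. The Quillen equivalence gives quasi-isomorphisms of $O''$-algebras over $C$,
$$Q\longleftarrow u_!Y\longrightarrow Z.$$
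Restrict along $P\to O''$. This recovers the given structures on $Q$ and $C$, and shows that $Q\cong Z$ in $\operatorname{Ho}(\mathcal A/C)$. In this slice category $Q$ is cofibrant and $Z$ is fibrant. The isomorphism is therefore represented by a quasi-isomorphism $g:Q\to Z$ over $C$. ∎

**Proof of (R).** Let $Q$ be cofibrant and coconnective. Apply the lemma to $f:Q\to LQ$ and the quotient *complex*
$$Z=Q/(Q^{<0}\oplus dQ^{-1}).$$
The map $Q\to Z$ is a quasi-isomorphism because $Q$ is coconnective. The resulting algebra $Z$ is a cochain algebra, so $g=hf$ for an algebra map $h:LQ\to Z$.

Since $hf$ is a quasi-isomorphism, $Hf$ is injective. Since $phf=f$ and $f$ is surjective, $ph=\mathrm{id}$. Thus $Hp$ is surjective, and so is $Hf=Hp\circ Hg$. This proves (R) and Theorem C. ∎
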